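\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Quasilinear equations with Fuchsian potentials]{Ratio limits and positive Liouville theorems for quasilinear elliptic equations with Fuchsian potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fraas and Pinchover conjectured that two positive solutions to
\[
-\Delta_p u+Vu^{p-1}=0,\qquad |V(x)|\le C|x|^{-p},
\]
have a ratio limit at the singular point $0$ or $\infty$, and that the positive solution of minimal growth is unique up to a constant. We disprove the conjecture in every dimension $n\ge2$ and for every $p\ne 2,n$, with smooth potentials and arbitrarily small $C$. We also prove it for $p=n\in\{3,4\}$, and we determine exactly when the uniqueness holds for $p\le4$. Both parts rest on an energy estimate for the ratio of two solutions, which comes from Picone's identity.
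\end{abstract}

\maketitle

\section{Introduction and main results}

Our subject is the equation
\begin{equation}\label{eq}
-\Delta_p u+Vu^{p-1}=0,\quad u>0\quad\text{in }X,
\end{equation}
where $1<p<\infty$, $X$ is a domain in $\R^n$, $n\ge2$, and $V\in L^\infty_{\loc}(X)$. The domain contains a punctured neighborhood of a point $\zeta\in\{0,\infty\}$, $\zeta\notin X$, at which $V$ is \emph{Fuchsian}:
\begin{equation}\label{fuchs}
|V(x)|\le C|x|^{-p}\quad\text{near }\zeta.
\end{equation}
We study two properties of \eqref{eq}.
\begin{itemize}
\item[(R)] For any two positive solutions $u,v$ near $\zeta$, the limit of $u/v$ at $\zeta$ exists in $[0,\infty]$.
\item[(U)] Any two positive solutions in $X$ which have minimal growth away from $\zeta$ (Definition \ref{def:min}) are proportional.
\end{itemize}
Property (R) implies (U). For $X=\R^n$ and $\zeta=\infty$, the growth condition is automatic, and (U) is the positive Liouville theorem.

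For $V=0$, isolated singularities were described by Serrin \cite{S1,S2} and by Kichenassamy and V\'eron \cite{KV}. For $p=2$, both properties hold under \eqref{fuchs}; see Murata \cite{M} and Pinchover \cite{P}. The linear proof applies Harnack's inequality to $u-cv$. When $p\ne2$, the equation for $u-cv$ loses uniform ellipticity at common critical points of $u$ and $v$, and this argument is not available.

Pinchover and Tintarev \cite{PT} developed the theory of solutions of minimal growth for \eqref{eq}. Fraas and Pinchover \cite{FP1} conjectured that \eqref{fuchs} implies (R) and (U) for every $p$. They proved this for radial potentials and for \emph{weakly} Fuchsian potentials, which become zero after finitely many passages to a dilation limit; see also \cite{FP2}. Giri and Pinchover \cite{GP1,GP2} extended the weakly Fuchsian case to Morrey and Wolff classes. This approach relies on the strong comparison principle, which is open for $n\ge3$ even if $V=0$ (see the introduction of \cite{LW}). For $V=0$, the recent boundary Harnack principle of Hara \cite{H} bounds ratios of solutions at the boundary of a uniform domain. To our knowledge, the conjecture has remained open for every $p\neq2$.

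We show that it is false, even for small perturbations of the $p$-Laplacian.

\begin{Thm}\label{thm:neg}
Let $n\ge2$, $p\ne2$, $p\ne n$ and $\delta>0$. There are $V\in C^\infty(\R^n\setminus\{0\})$ with $|V|\le\delta|x|^{-p}$, a number $\eps>0$, and solutions $u,v$ to \eqref{eq} in $X=\R^n\setminus\{0\}$, bounded between positive constants, such that
\[
\max_{|x|=R}\frac uv=e^{\eps},\qquad \min_{|x|=R}\frac uv=e^{-\eps}\qquad\text{for every }R>0.
\]
Thus \emph{(R)} fails at both $0$ and $\infty$. Moreover, $u$ and $v$ have minimal growth away from $\zeta$, where $\zeta=\infty$ if $p<n$ and $\zeta=0$ if $p>n$. Thus \emph{(U)} fails at this point.

If $p<n$, there is also $V\in C^\infty(\R^n)$ with $|V|\le\delta(1+|x|)^{-p}$ for which \eqref{eq} has two non-proportional bounded solutions in $\R^n$.
\end{Thm}

In the remaining cases the conjecture is true, at least for $p\le4$.

\begin{Thm}\label{thm:pos}
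Let $1<p\le4$, and assume \eqref{fuchs}.
\begin{enumerate}
\item[(i)] If $p=n$, then \emph{(R)} holds.
\item[(ii)] If $\zeta=0$ and $p\le n$, or if $\zeta=\infty$ and $p\ge n$, then \emph{(U)} holds.
\end{enumerate}
\end{Thm}

\begin{Rem}
(i) Together with the linear theory, these theorems decide (R) and (U) for all $p\le 4$, and (R) for all pairs $(n,p)$ except $p=n\ge5$. We do not know whether Theorem \ref{thm:pos} holds for $p>4$. The paper \cite{FP1} also treats singular points on a smooth boundary and cones; we consider isolated singularities only.
(ii) In Theorem \ref{thm:neg}, the solutions $u\le e^\eps v$ touch without being equal. So the strong comparison principle fails for \eqref{eq} with a smooth potential.
\end{Rem}

Our starting point is an argument of Hara and Seesanea \cite[Lemmas 3.2 and 3.3]{HS}. To bound the mutual energy of two measures, they test the equation of one function by the $p$-th power of another, divided by the $(p-1)$-th power of the first, and apply Picone's inequality. We localize this test function and keep the remainder in the inequality. The potential then drops out, and we get Caccioppoli estimates for $w=\log(u/v)$ (Theorem \ref{thm:energy}).

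For small $\nabla w$, the energy in these estimates is quadratic where $\nabla v\neq0$ and of order $p$ where $\nabla v=0$. To prove Theorem \ref{thm:neg}, we let the two regimes alternate in thin layers. Small perturbations travel along the layers of one kind and hardly cross those of the other. In the setting of Theorem \ref{thm:pos}, $\log v$ would have to be unbounded along such layers. For $p\le4$ this prevents them from insulating.

The test function goes back to D\'iaz and Sa\'a \cite{DS} and Allegretto and Huang \cite{AH}, and two-sided bounds for the remainder were used in \cite{PTT}. We also use the dilation limits of \cite{FP1}, Widman's hole filling \cite{W} and an iteration of De Giorgi type.

\subsection*{Organization of the paper}
Section \ref{sec:pre} lists the known results that we need. Section \ref{sec:energy} contains the energy estimate and a comparison principle. Theorems \ref{thm:neg} and \ref{thm:pos} are proved in Sections \ref{sec:neg} and \ref{sec:pos}, respectively.

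\subsection*{Notation}
\begin{itemize}
\item $A(\xi):=|\xi|^{p-2}\xi$, and $G(\lambda,r):=(\lambda+r)^{p-2}r^2$ for $\lambda,r\ge0$, with $G(0,0):=0$.
\item $q:=\min\{p,2\}$, $Q:=\max\{p,2\}$ and $r_+:=\max\{r,0\}$.
\item $|H|$ is the volume of a set $H$.
\item The positive constants $c,C$ may change from line to line, and $a\approx b$ stands for $ca\le b\le Ca$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Cylindrical coordinates}
Put $\theta=x/|x|$ and
\[
t=\log|x|,\ \ \beta=n-p\quad\text{if }\zeta=\infty;\qquad t=-\log|x|,\ \ \beta=p-n\quad\text{if }\zeta=0.
\]
Then $\R^n\setminus\{0\}$ becomes the cylinder $Z=\R\times S^{n-1}$, and $\zeta$ becomes the end $t=+\infty$. Let $dz$ be the volume of the product metric, $dm=e^{\beta t}dz$ and $W=|x|^pV$. With gradients taken in $Z$, the weak form of \eqref{eq} is
\begin{equation}\label{weak}
\int\big(A(\nabla u)\cdot\nabla\varphi+Wu^{p-1}\varphi\big)\,dm=0
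\end{equation}
for test functions $\varphi$ with compact support. Condition \eqref{fuchs} says that $W$ is bounded for large $t$.

\subsection{Solutions and supersolutions}
Solutions and supersolutions are continuous and belong to $W^{1,p}_{\loc}$. For a supersolution, the left-hand side of \eqref{weak} is nonnegative when $\varphi\ge0$.

\begin{Def}\label{def:min}
Let $U\subset X$ range over the punctured neighborhoods of $\zeta$ whose boundary $\partial U$, taken without $\zeta$, is a smooth compact subset of $X$. A positive solution $u$ in $X$ has \emph{minimal growth away from $\zeta$} if the following holds for each $U$. Whenever $\tilde u$ is a positive supersolution in $X\setminus\overline U$, continuous up to $\partial U$, and $u\le\tilde u$ on $\partial U$, we have $u\le\tilde u$ in $X\setminus U$.
\end{Def}

The next lemma combines Harnack's inequality \cite{S1}, the gradient estimates of \cite{D,T,L}, and the method of sub- and supersolutions.

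\begin{Lem}\label{lem:reg}
\emph{(i)} A nonnegative solution in a domain is positive or identically zero. If $|W|\le K$ in $\{|t-t_0|<2\}$ and $u$ is a positive solution there, then
\[
\|\nabla\log u\|_{C^\alpha(\{|t-t_0|\le1\})}\le C,
\]
where $\alpha\in(0,1)$ and $C$ depend only on $n,p,K$.

\emph{(ii)} Let $D$ be a smooth bounded domain, $V\in L^\infty(D)$, and let $0\le u_1\le u_2$ be solutions in $C^1(\overline D)$. If $\psi\in C^{1,\alpha}(\partial D)$ and $u_1\le\psi\le u_2$ on $\partial D$, there is a solution $u\in C^1(\overline D)$ with $u=\psi$ on $\partial D$ and $u_1\le u\le u_2$. Near any point of $\overline D$, a H\"older norm of $\nabla u$ is bounded in terms of $\sup u$, $\sup|V|$, $\psi$ and $\partial D$ in a neighborhood of that point.
\end{Lem}

\subsection{Elementary inequalities}
For vectors $\xi,\xi'$ and $r=|\xi'-\xi|$, the following bounds are standard, with constants depending only on $p$:
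\begin{equation}\label{elem}
\begin{gathered}
(A(\xi')-A(\xi))\cdot(\xi'-\xi)\approx G(|\xi|,r)\approx G(|\xi'|,r),\\
|\xi|^p-|\xi'|^p-pA(\xi')\cdot(\xi-\xi')\approx G(|\xi|,r),\\
|A(\xi')-A(\xi)|\le C(|\xi|+r)^{p-2}r.
\end{gathered}
\end{equation}
The function $G(\lambda,\cdot)$ is convex and increasing, and $G(\lambda,2r)\approx G(2\lambda,r)\approx G(\lambda,r)$. For $0<\kappa\le1$ and $0\le\eta\le1$,
\begin{equation}\label{young}
\eta^{Q-1}(\lambda+r)^{p-2}rs\le\kappa\eta^QG(\lambda,r)+\kappa^{1-Q}G(\lambda,s).
\end{equation}
This is clear if $s\le\kappa\eta r$. Otherwise $r\le s/(\kappa\eta)$, and we use that $g(r)=(\lambda+r)^{p-2}r$ is increasing and satisfies $g(Nr)\le N^{Q-1}g(r)$ for $N\ge1$.

\subsection{Helmholtz decomposition}
For $n\ge3$, the manifold $[-R,R]\times S^{n-1}$ is simply connected. The Helmholtz decomposition and the Friedrichs--Gaffney inequality therefore take the following form (see \cite{Sch}).

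\begin{Lem}\label{lem:hodge}
Let $n\ge3$, and let $\mathbf v$ be a bounded vector field on $(-R,R)\times S^{n-1}$ with $\operatorname{curl}\mathbf v\in L^2$. Then $\mathbf v=\nabla F+\sigma$, where
\[
\|\sigma\|_{W^{1,2}}\le C(n,R)\|\operatorname{curl}\mathbf v\|_{L^2},\qquad
\|\sigma\|_{L^s}\le C(n,R,s)\|\mathbf v\|_{L^s}\quad(1<s<\infty).
\]
\end{Lem}

\section{Estimate for relative energy and its consequences}\label{sec:energy}

Here $D$ is an open subset of $Z$, or an open subset of $\R^n$ with $dm=dx$. By homogeneity, the integrals below are the same in both coordinate systems. For positive functions $u,v$ we write
\[
f=\log v,\qquad w=\log(u/v),\qquad \Phi=|\nabla f|+|\nabla w|,\qquad E=G(|\nabla f|,|\nabla w|).
\]
Thus $E=\Phi^{p-2}|\nabla w|^2$. A product containing $\Phi^{p-2}$ and a vanishing factor is read as zero. Interchanging $u$ and $v$ changes $\Phi$ and $E$ only by bounded factors. Both main theorems are derived from the next result.

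\begin{Thm}\label{thm:energy}
Let $v$ be a positive solution and $u$ a positive supersolution in $D$. Let $k\in\R$, $h=(k-w)_+$, and let $\eta\in W^{1,p}_{\loc}(D)$ be continuous with $0\le\eta\le1$. Assume that $\operatorname{supp}\eta\cap\{w\le k'\}$ is a compact subset of $D$ for every $k'<k$. Then
\begin{align}
\int_{\{w<k\}}\eta^QEv^p\,dm&\le C\int_DG\big(\lambda,\min\{h,1\}|\nabla\eta|\big)v^p\,dm,\label{cac1}\\
\int_{\{w<k\}}\eta^2Ev^p\,dm&\le C\int_D\Phi^{p-2}h^2|\nabla\eta|^2v^p\,dm,\label{cac2}
\end{align}
where $\lambda$ may be either $|\nabla\log v|$ or $|\nabla\log u|$. If $w\ge0$ and $\eta$ has compact support, then
\begin{equation}\label{cac3}
\int_{\{w>0\}}\eta^2\frac E{w^2}v^p\,dm\le C\int_D\Phi^{p-2}|\nabla\eta|^2v^p\,dm.
\end{equation}
The constants depend only on $p$.
\end{Thm}

The proof uses Picone's inequality with its remainder.

\begin{Lem}\label{lem:picone}
Let $u,v$ be as above, and put $J=A(\nabla\log u)-A(\nabla\log v)$. For every bounded nonnegative $\chi\in W^{1,p}(D)$ with compact support,
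\[
\int_DJ\cdot\nabla\chi\,v^p\,dm\ge c(p)\int_DE\chi v^p\,dm.
\]
\end{Lem}

\begin{proof}
Let $g=\log u$. Testing the inequality for $u$ with $\chi v^p/u^{p-1}$ gives
\[
\int\Big(A(\nabla g)\cdot\nabla\chi+\chi\big(pA(\nabla g)\cdot\nabla f-(p-1)|\nabla g|^p\big)+W\chi\Big)v^p\,dm\ge0.
\]
Testing the equation for $v$ with $\chi v$ gives
\[
\int\big(A(\nabla f)\cdot\nabla\chi+\chi|\nabla f|^p+W\chi\big)v^p\,dm=0.
\]
Subtracting, we obtain
\[
\int J\cdot\nabla\chi\,v^p\,dm\ge\int\big(|\nabla f|^p-|\nabla g|^p-pA(\nabla g)\cdot(\nabla f-\nabla g)\big)\chi v^p\,dm,
\]
and \eqref{elem} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
By replacing $k$ with $k'$ and letting $k'\uparrow k$, we may assume that $\eta h$ has compact support. Take $\chi=\eta^Q\min\{h,1\}$ in Lemma \ref{lem:picone}. On $\{0<h<1\}$ we use $J\cdot\nabla w\approx E$, and on $\{h\ge1\}$ we use the right-hand side of the lemma. This gives
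\[
\int_{\{w<k\}}\eta^QEv^p\,dm\le C\int_{\{w<k\}}\eta^{Q-1}|J|\min\{h,1\}|\nabla\eta|v^p\,dm.
\]
Now \eqref{cac1} follows from \eqref{elem} and \eqref{young}. For \eqref{cac2} take $\chi=\eta^2h$. For \eqref{cac3} take $\chi=\eta^2/(w+\eps)$ and let $\eps\to0$ at the end. In both cases, discard the right-hand side of the lemma and use $|J|\le C\Phi^{(p-2)/2}E^{1/2}$ with the Cauchy--Schwarz inequality.
\end{proof}

\begin{Cor}\label{cor:comp}
Let $u,v$ be as above, continuous and positive up to $\partial D$, with $u\ge v$ on $\partial D$. Assume that $D$ is relatively compact, or that $D\subset Z\cap\{t<t_0\}$, $|\nabla f|$ is bounded and $\int_Dv^p\,dm<\infty$. Then $u\ge v$ in $D$.
\end{Cor}

\begin{proof}
Apply \eqref{cac1} with $k=0$. In the first case take $\eta=1$. In the second take $\eta=\min\{(t+R)_+,1\}$; then the right-hand side tends to zero as $R\to\infty$. In both cases $\nabla w=0$ on $\{w<0\}$. So $w$ is constant on each component of this open set. Since $w\ge0$ on the boundary of such a component, the set is empty.
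\end{proof}

\section{Construction of non-proportional solutions to \eqref{eq}}\label{sec:neg}

In this section $p\ne2,n$, and $\zeta$ is chosen so that $\beta=|n-p|>0$. The construction has two parameters $L,\delta_0\in(0,1]$. Constants $c,C$ depend only on $n$ and $p$. Constants $K$ may also depend on $L$ and $\delta_0$.

\subsection{The potential}
Let $\vartheta\in[-\pi/2,\pi/2]$ be the latitude on $S^{n-1}$. Put
\[
\tau=1-|\vartheta|,\qquad y=t-\tau^{-2}\ \text{ if }\tau>0,\qquad y=-\infty\ \text{ if }\tau\le0.
\]
In each hemisphere, the level sets of $y$ approach $\{\tau=0\}$ as $t\to\infty$. For functions of $(t,\tau)$ on $\{0<\tau<1\}$, we have $dm\approx e^{\beta t}dt\,d\tau$.

Let $B(r)=e^{-1/r}$ for $r>0$ and $B(r)=0$ otherwise, and set
\[
b(r)=B\big(e^{-2}-B(|r-\tfrac12|)\big).
\]
This function is smooth and supported in $[0,1]$, and $b'$ vanishes in $(0,1)$ only at $1/2$. Inspection near $0$, $1/2$ and $1$ shows that
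\begin{equation}\label{bump}
\begin{gathered}
|b^{(i)}|\le C_{i,\gamma}\min\{b,|b'|\}^\gamma\qquad(i\ge1,\ 0<\gamma<1),\\
b(r)\ge e^{-C/r},\qquad 0<b'(r)\le Cr^{-2}b(r)\qquad(0<r\le\tfrac14).
\end{gathered}
\end{equation}
Let $a$ be the $1$-periodic function given on $[0,1]$ by $a(r)=b(2r)$ if $p>2$, and by $a(r)=b(2r-1)$ if $p<2$. Define
\[
v=1+\delta_0\,b(\tau)\,a(y/L)\quad\text{for }\tau>0,\qquad v=1\quad\text{for }\tau\le0.
\]
Then $1\le v\le2$, and $v$ is $L$-periodic in $t$.

\begin{Lem}\label{lem:pot}
The function $v$ is smooth and solves \eqref{weak} with a smooth $W$ satisfying $|W|\le C(n,p,L)\delta_0^{p-1}$.
\end{Lem}

\begin{proof}
On $\{0<\tau<1\}$, each derivative of $v$ is a sum of terms $b^{(i)}a^{(j)}$ with $i+j\ge1$, with coefficients bounded by powers of $1/\tau$. By \eqref{bump}, each such term is at most $K(b|a'|+|b'|a)^\gamma$. Moreover,
\begin{equation}\label{gradv}
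\partial_tv=\delta_0L^{-1}ba',\qquad \partial_\tau v=\delta_0\big(b'a+2\tau^{-3}L^{-1}ba'\big),
\end{equation}
so $b|a'|+|b'|a\le K\tau^{-3}|\nabla v|$. Since $b$ vanishes to infinite order at $0$, the powers of $1/\tau$ can be absorbed by lowering $\gamma$. Hence $v$ is smooth, and $|\nabla^iv|\le K_{i,\gamma}|\nabla v|^\gamma$ for all $i\ge1$ and $\gamma<1$.

Taking $\gamma$ close to $1$, we find that every derivative of $A(\nabla v)$ is $O(|\nabla v|^{(p-1)/2})$ on $\{\nabla v\ne0\}$. So $A(\nabla v)$ is smooth. Put
\[
W=v^{1-p}e^{-\beta t}\operatorname{div}\big(e^{\beta t}A(\nabla v)\big).
\]
The bound follows from periodicity and the homogeneity of $A$.
\end{proof}

Let $I=[\frac1{16},\frac18]$. In each hemisphere, define the conducting and insulating layers
\[
\mathcal C_j=\{0<\tau<\tfrac14,\ y/L\in j+I\},\qquad
\mathcal I_j=\{0<\tau<\tfrac14,\ y/L\in j+\tfrac12+I\}\qquad(j\in\mathbb Z).
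\]
Put $\Lambda(\tau)=\delta_0L^{-1}\tau^{-3}b(\tau)$. By \eqref{bump} and \eqref{gradv}, $|\nabla f|\le C\Lambda$ on $\{0<\tau<\frac14\}$. If $p>2$, then $|\nabla f|\ge c\Lambda$ on $\mathcal C_j$ and $\nabla f=0$ on $\mathcal I_j$. If $p<2$, the two kinds of layers exchange these properties.

Set $G_*(\tau,r)=r^p$ if $p>2$, and $G_*(\tau,r)=G(\Lambda(\tau),r)$ if $p<2$. In both cases,
\begin{align}
G(|\nabla f|,r)&\ge c\,G_*(\tau,r)&&\text{on }\{0<\tau<\tfrac14\},\label{G1}\\
G(|\nabla f|,r)&\le C\,G_*(\tau,r)&&\text{on }\mathcal I_j,\label{G2}\\
G_*(\tau,r)&\le Ke^{C/\tau}r^Q&&\text{on }\{0<\tau<\tfrac14\},\label{G3}\\
G(|\nabla f|,r)&\ge K^{-1}e^{-C/\tau}r^q&&\text{on }\mathcal C_j.\label{G4}
\end{align}

\subsection{The second solution}
Fix a smooth odd function $\psi(\vartheta)$ with $|\psi|\le1$ and $\psi=1$ for $\vartheta\ge\frac12$. Let $T>0$, $0\le\eps\le\frac12$ and $Z_T=\{|t|<T\}$. By Lemma \ref{lem:reg}, there is a solution $u=u_{T,\eps}\in C^1(\overline{Z_T})$ with
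\[
u=e^{\eps\psi}v\ \text{ on }\partial Z_T,\qquad e^{-\eps}v\le u\le e^\eps v\ \text{ in }Z_T.
\]
By Corollary \ref{cor:comp}, it is unique, so it depends only on $(t,\vartheta)$. The same corollary gives $|\log(u_{T,\eps}/u_{T,\eps'})|\le|\eps-\eps'|$.

On the hemisphere $\pm\vartheta>0$, put $h=\eps\mp w\in[0,2\eps]$. This function vanishes on $\partial Z_T\cap\{\tau\le\frac12\}$, and we extend it by zero to $\{t\ge T,\ \tau\le\frac12\}$. Since $q<Q$, we can fix $\mu$ with
\[
\beta/Q<\mu<\beta/q.
\]

\begin{Prop}\label{prop:decay}
There is $L=L(n,p)$ such that, for each $\delta_0$, the following holds with some $\eps>0$ and $K$ independent of $T$. In each hemisphere and for each integer $j\ge-T/L$, there is $y_j\in L(j+I)$ such that
\[
h(t,\tau)\le Ke^{-\mu/\tau^2}\qquad\text{on }\{y=y_j,\ 0<\tau\le\tfrac14\}.
\]
\end{Prop}

\begin{proof}
Fix a hemisphere; all indices below satisfy $j\ge-T/L$. Parametrize the level sets of $y$ by $s=\tau^{-2}$, and put
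\[
H_y(s)=h(y+s,s^{-1/2}),\qquad
M(\eps)=\max_j\ \min_{y\in L(j+I)}\ \sup_{s\ge16}e^{\mu s}H_y(s).
\]
Only finitely many $j$, and only $s\le2T$, contribute. So $M$ is continuous in $\eps$, and $M(0)=0$. Let $y_j$ attain the inner minimum, and set
\[
S_j=\int_{Z_T\cap\{\tau<1/4,\ y<jL\}}E\,dm.
\]
The domain of this integral includes the cap $\{\tau\le0\}$.

\smallskip\noindent\textbf{Step 1.}
We claim that there is $C_0=C_0(n,p)$ with
\begin{equation}\label{hole}
S_j\le C_0(S_{j+1}-S_j)+Ke^{\beta jL}(\eps^q+M^Q).
\end{equation}
Let $\eta=\eta_1(y/L-j)\eta_2(\tau)$. Here $\eta_1$ decreases linearly from $1$ to $0$ on $\frac12+I$, the function $\eta_2$ does so on $[\frac14,\frac12]$, and both are constant on either side of these intervals. We use \eqref{cac1} with $k=\eps$, interchanging $u$ and $v$ in the lower hemisphere. Since $u\approx v\approx1$, and $\nabla w=0$ a.e.\ on $\{h=0\}$,
\[
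S_j\le C\int_{Z_T}G(|\nabla f|,h|\nabla\eta|)\,dm.
\]
On $\operatorname{supp}\eta\cap\{\tau\ge\frac14\}$ we have $t\le jL+17$, and the integrand is at most $K\eps^q$. This region contributes at most $Ke^{\beta jL}\eps^q$. In $\{\tau<\frac14\}$, the gradient of $\eta$ vanishes outside $\mathcal I_j$.

Fix $t$, and consider
\[
\Sigma_t=\{\tau\in(0,\tfrac14):\ y_j\le t-\tau^{-2}<(j+1)L\}.
\]
This set contains the slice of $\mathcal I_j$ at $t$. If it is not empty, it is an interval with left endpoint $\tau_0=s^{-1/2}$, where $s=t-y_j>16$. Put $d=L\tau_0^3$. On $\Sigma_t$ we have $\tau\approx\tau_0$, so $|\Sigma_t|\le Cd$ and $|\nabla\eta|\le C/d$. By \eqref{bump}, also $\Lambda(\tau)\approx\Lambda(\tau_0)$ there.

For $\tau\in\Sigma_t$,
\[
h(t,\tau)\le H_{y_j}(s)+\int_{\Sigma_t}|\nabla w|\,d\tau'.
\]
Using \eqref{G2}, Jensen's inequality for $G_*(\tau_0,\cdot)$, and then \eqref{G1}, we get
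\[
\int_{\Sigma_t}\mathbf 1_{\mathcal I_j}G(|\nabla f|,h|\nabla\eta|)\,d\tau
\le C\int_{\Sigma_t}E\,d\tau+Cd\,G_*\big(\tau_0,H_{y_j}(s)/d\big).
\]
Integrate against $e^{\beta t}dt$. The first term gives at most $C(S_{j+1}-S_j)$. By \eqref{G3} and $Q\mu>\beta$, the second gives at most
\[
Ke^{\beta jL}M^Q\int_{16}^\infty e^{(\beta-Q\mu)s+C\sqrt s}\,ds\le Ke^{\beta jL}M^Q.
\]
This proves \eqref{hole}.

\smallskip\noindent\textbf{Step 2.}
Let $\kappa=C_0/(C_0+1)$, and choose $L$ so that $\kappa e^{\beta L}<1$. By \eqref{hole},
\[
S_j\le\kappa S_{j+1}+Ke^{\beta jL}(\eps^q+M^Q).
\]
For fixed $T$ the sequence $S_j$ is bounded. Iterating, we obtain
\begin{equation}\label{Sj}
S_j\le Ke^{\beta jL}(\eps^q+M^Q).
\end{equation}

\smallskip\noindent\textbf{Step 3.}
On $\mathcal C_j$ we have $dm\approx e^{\beta(y+s)}s^{-3/2}dy\,ds$ and $|H_y'|\le2|\nabla w|$. By \eqref{G4} and \eqref{Sj},
\[
\int_{L(j+I)}\int_{16}^\infty e^{\beta s-C\sqrt s}|H_y'(s)|^q\,ds\,dy\le Ke^{-\beta jL}S_{j+1}\le K(\eps^q+M^Q).
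\]
Choose $y$ for which the inner integral does not exceed its mean. Since $H_y$ vanishes for large $s$ and $q\mu<\beta$, H\"older's inequality gives
\[
H_y(s)\le\int_s^\infty|H_y'|\le K(\eps^q+M^Q)^{1/q}e^{-\mu s}\qquad(s\ge16).
\]
Therefore $M^q\le K_1(\eps^q+M^Q)$, with $K_1$ independent of $T$ and $\eps$.

Define $M_*$ by $K_1M_*^{Q-q}=\frac12$. If $M\le M_*$, then $M\le(2K_1)^{1/q}\eps$. Fix $\eps\in(0,\frac12]$ with $(2K_1)^{1/q}\eps<M_*$. The continuous function $M$ vanishes at $0$ and cannot take the value $M_*$ on $[0,\eps]$. Hence $M(\eps)<M_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Take $L$ from Proposition \ref{prop:decay}, then $\delta_0$ so small that $|W|\le\delta$, and then $\eps$ from the proposition. By Lemma \ref{lem:reg} and a diagonal argument, there is a sequence $T\to\infty$ along which $u_{T,\eps}$ converges in $C^1_{\loc}(Z)$ to a solution $u$, and every $y_j$ converges. The limit satisfies $|w|\le\eps$, and the bound of Proposition \ref{prop:decay} holds for all $j\in\mathbb Z$.

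Fix $t$ and let $j\to-\infty$. The point $(t,\tau)$ with $y=y_j$ tends to $(t,0)$, so $h(t,0)=0$. Thus $w=\pm\eps$ on $\{\vartheta=\pm1\}$, which proves the first assertion.

The functions $u,v$ are bounded, their logarithms have bounded gradients, and $m(\{t<0\})<\infty$. By Corollary \ref{cor:comp}, both have minimal growth away from $\zeta$.

Finally, let $p<n$, and replace $a$ by $a\mathbf 1_{[0,\infty)}$. Then $W$ is replaced by $W\mathbf 1_{\{y>0\}}$, which is smooth and vanishes for $|x|\le e$. The proof of Proposition \ref{prop:decay} is unchanged if all indices are restricted to $j\ge0$. The resulting solution $u$ is $p$-harmonic and bounded between positive constants near the origin, so it extends to $\R^n$ by Serrin's removability theorem \cite{S1}. Along the two curves with $j=0$, the ratio $u/v$ tends to $e^\eps$ and $e^{-\eps}$, respectively. After decreasing $\delta_0$, we have $|V|\le\delta(1+|x|)^{-p}$.
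\end{proof}

\section{Ratio limits and uniqueness for $p\le4$}\label{sec:pos}

We now assume $1<p\le4$. Constants may depend on the two solutions under consideration, but not on the parameters $t_0$, $\eps$, $\lambda$ and $N$ below. Theorem \ref{thm:pos} will be reduced to a strong comparison principle on the whole cylinder.

\begin{Prop}\label{prop:scp}
Let $u,v$ be positive solutions to \eqref{weak} in $Z$, with $W$ bounded. Assume that $\int_{\{t<0\}}v^p\,dm<\infty$ and
\begin{equation}\label{grow}
f(t',\theta')-f(t,\theta)\ge c(t'-t)-C\qquad(t'\ge t,\ \theta,\theta'\in S^{n-1}).
\end{equation}
If $\min_\theta w(t,\theta)=0$ and $\max_\theta w(t,\theta)=\omega$ for all $t$, then $\omega=0$.
\end{Prop}

Suppose that $\omega>0$. By Lemma \ref{lem:reg}, $\nabla f$ and $\nabla w$ are bounded in $C^\alpha(Z)$. In particular $E\ge c|\nabla w|^Q$. We first make two observations.

\emph{Crossing paths.} For $0<s<\omega$ and $t_1<t_2$, each of the sets $\{w<s\}$ and $\{w>s\}$ contains a path from $\{t=t_1\}$ to $\{t=t_2\}$. Indeed, take a component which meets $\{t=t_1\}$. It cannot lie in $\{t<t_2\}$, by Corollary \ref{cor:comp} applied in this component to $u$ and $e^sv$.

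\emph{Cutoff functions.} Given $t_0$, we translate and rescale so that $t_0=0$ and $f$ vanishes at some point of $\{t=0\}$. Then $|f|\le C_2$ on $\{|t|\le1\}$, with $C_2$ independent of $t_0$. Let $C_1=1+C(n)\sup|\nabla f|$, where $C(n)$ is a large constant coming from Morrey's inequality below. By \eqref{grow}, we can fix $R\ge2$ such that
\[
\pm f\ge C_2+2C_1+2\qquad\text{for }\pm t\ge R-1.
\]
Let $F\in W^{1,s}(\{|t|<R\})$ for all $s<\infty$, with $|F-f|\le C_1$. Let $\xi$ be piecewise linear, with $0\le\xi\le1$ and $|\xi'|\le2$, equal to $1$ on $[-C_1-C_2,C_1+C_2]$, and equal to $0$ outside the $1$-neighborhood of this interval. Then $\eta=\xi(F)$ equals $1$ for $|t|\le1$ and vanishes for $|t|\ge R-1$. We extend it by zero.

Put
\[
Y(\eps,t_0,r)=\eps^{-2}\int_{\{|t-t_0|<r,\ w<\eps\}}E\,dz.
\]
The weight $v^pe^{\beta t}$ is comparable to a constant on $\{|t|<R\}$. So \eqref{cac2} gives
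\begin{equation}\label{Y1}
Y(\eps,t_0,1)\le C\int_{\{w<\eps\}}\Phi^{p-2}|\nabla\eta|^2\,dz.
\end{equation}
For $F=f$ we have $\Phi^{p-2}|\nabla\eta|^2\le C$, and \eqref{cac3} gives
\begin{equation}\label{Y2}
\int_{\{|t-t_0|<1,\ w>0\}}\frac E{w^2}\,dz\le C.
\end{equation}

\begin{Lem}\label{lem:super}
There are $\gamma,\kappa_0>0$ with the following property. If $0<\eps\le\omega/2$ and $Y:=Y(\eps,t_0,R+1)\le\kappa_0$, then
\[
Y(\eps/4,t_0,1)\le CY^{1+\gamma}.
\]
\end{Lem}

\begin{proof}
Normalize as above and put $Z'=\{|t|<R+1\}$. We may assume $Y>0$.

\smallskip\noindent\textbf{Case 1: $p\le2$.}
The function $\varphi=(1-w/\eps)_+$ satisfies $\|\nabla\varphi\|_{L^2(Z')}^2\le CY$ and vanishes on a ball of fixed radius in $Z'$. By the Sobolev--Poincar\'e inequality, $|Z'\cap\{w<\eps/4\}|\le CY^{n/(n-1)}$. Now use \eqref{Y1} with $F=f$.

\smallskip
In the other two cases $2<p\le4$. Then $|\nabla f|^2\le C\Phi^{p-2}$, and hence
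\begin{equation}\label{curl}
\eps^{-2}\int_{Z'\cap\{w<\eps\}}|\nabla w|^2|\nabla f|^2\,dz\le CY.
\end{equation}
This is the only place where $p\le4$ is used.

\smallskip\noindent\textbf{Case 2: $p>2$ and $n=2$.}
For $|s|<1$, the compact set $Z'\cap\{f=s\}$ separates the two ends of the annulus $Z'$. By the unicoherence of the sphere, so does one of its components. This component meets the crossing paths in $\{w<\eps/2\}$ and in $\{w>\eps\}$. So the $C^1$ map $(w,f)$ sends $Z'\cap\{w<\eps\}$ onto a set containing $(\eps/2,\eps)\times(-1,1)$. The area formula and \eqref{curl} give $\eps\le C\eps Y^{1/2}$. Thus $Y\ge c$, and there is nothing to prove if $\kappa_0<c$.

\smallskip\noindent\textbf{Case 3: $p>2$ and $n\ge3$.}
Let $\phi=\min\{(2w/\eps-1)_+,1\}$. Then $\operatorname{curl}(\phi\nabla f)=\nabla\phi\wedge\nabla f$. By Lemma \ref{lem:hodge} and \eqref{curl},
\begin{equation}\label{sigma}
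\phi\nabla f=\nabla F+\sigma\ \text{ in }Z',\qquad\|\sigma\|_{W^{1,2}}^2\le CY,\qquad\|\sigma\|_{L^{4n}}\le C.
\end{equation}
By interpolation, $\|\sigma\|_{L^{2n}}$ is bounded by a positive power of $Y$.

We check that $|F-f|\le C_1$ on $\{|t|\le R\}$, after adding a constant to $F$. Let $\Gamma\subset\{w>3\omega/4\}$ be a path in $\{|t|\le R\}$ joining its two boundary spheres. It is covered by a bounded number of balls of fixed radius, centered on $\Gamma$ and contained in $Z'\cap\{w>\omega/2\}$. On these balls $\nabla(F-f)=-\sigma$. By Morrey's inequality, the oscillation of $F-f$ on $\Gamma$ is at most $C\|\sigma\|_{L^{2n}}$.

Each sphere $\{t=t_1\}$ with $|t_1|\le R$ meets $\Gamma$. By Morrey's inequality on $\{|t-t_1|<1\}$, the oscillation of $F-f$ on this sphere is at most $C(n)\sup|\nabla f|+C\|\sigma\|_{L^{2n}}$. So the desired bound holds if $\kappa_0$ is small.

Next we choose $\xi$. Let $0<\lambda<1$. Since $\Phi\in C^\alpha$, the set $\{\Phi>\lambda,\ |t|\le R\}$ is covered by $\ell\le C\lambda^{-n/\alpha}$ balls $B\subset Z'$ of radius $c\lambda^{1/\alpha}$, on which $\Phi>\lambda/2$. With $Y'=\lambda^{2-p}Y$, each of them satisfies
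\[
\eps^{-2}\int_{B\cap\{w<\eps\}}|\nabla w|^2\,dz\le CY'.
\]
There are two kinds of balls.
\begin{itemize}
\item Suppose that $w>\eps/2$ on at least half of $B$. Poincar\'e's inequality for $(\frac12-w/\eps)_+$ gives $|B\cap\{w<\eps/4\}|\le CY'$.
\item Otherwise $\phi=0$ on at least half of $B$, so $\int_B\phi^2\le CY'$. By \eqref{sigma}, $\int_B|\nabla F|^2\le CY'$. Hence $\int_B|F-F_B|^2\le CY'$, where $F_B$ is the mean of $F$ on $B$.
\end{itemize}
Choose $\xi$ with $\xi'=0$ on the interval $\{|s-F_B|<1/(4\ell)\}$ for every ball of the second kind. This is compatible with $|\xi'|\le2$, because these intervals have total length at most $1/2$. Let $\eta=\xi(F)$. By Chebyshev's inequality, $H=\{w<\eps/4,\ \Phi>\lambda,\ \nabla\eta\ne0\}$ satisfies
\[
|H|\le C\ell^3Y'\le C\lambda^{-\nu}Y,\qquad\nu=3n/\alpha+p-2.
\]

On $\{w<\eps/4\}$ we have $\nabla F=-\sigma$, so $|\nabla\eta|\le2|\sigma|$. By \eqref{Y1}, \eqref{sigma} and Sobolev's inequality,
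\[
Y(\eps/4,t_0,1)\le C\lambda^{p-2}\|\sigma\|_{L^2}^2+C|H|^{2/n}\|\sigma\|_{L^{2n/(n-2)}}^2
\le C\big(\lambda^{p-2}+(\lambda^{-\nu}Y)^{2/n}\big)Y.
\]
It remains to take $\lambda=Y^{1/(2\nu)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scp}]
Let $0<\eps\le\omega/2$. In $\{|t|<1\}$, the function $(1-w/\eps)_+$ is at least $1/2$ on a ball of radius $c\eps$ and vanishes on a ball of radius $c$. By Poincar\'e's inequality, its gradient has $L^1$ norm at least $c\eps^n$. Since $E\ge c|\nabla w|^Q$,
\begin{equation}\label{lower}
Y(\eps,0,1)\ge c\,\eps^{(n+1)Q}.
\end{equation}

Fix a small $\kappa\in(0,\frac12)$, let $N$ be a large integer, and put $R'=R+1$. By \eqref{Y2},
\[
\sum_{l\ge1}Y(2^{-l}\omega,0,NR'+1)\le CN.
\]
So $Y(\eps,0,NR'+1)\le\kappa$ for some $\eps=2^{-l}\omega$ with $1\le l\le CN/\kappa$. Set
\[
Y_i=\sup_{|t_0|\le(N-i)R'}Y(4^{-i}\eps,t_0,1)\qquad(0\le i\le N).
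\]
Then $Y_0\le\kappa$. If $\kappa$ is small enough, independently of $N$, Lemma \ref{lem:super} gives by induction
\[
Y_{i+1}\le CY_i^{1+\gamma}\le Y_i^{1+\gamma/2}.
\]
Hence $Y_N\le2^{-(1+\gamma/2)^N}$. But \eqref{lower} gives $Y_N\ge e^{-CN}$, which is a contradiction for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
In both parts $\beta\le0$, and in part (i) $\beta=0$. Let $u,v$ be as in (R) or (U), respectively.

\smallskip\noindent\textbf{Step 1.}
For large $t$, let $\overline w(t)$ and $\underline w(t)$ be the maximum and the minimum of $w(t,\cdot)$. By Lemma \ref{lem:reg}, their difference is bounded. By Corollary \ref{cor:comp}, on any interval $\overline w$ attains its maximum, and $\underline w$ its minimum, at an endpoint. So both are eventually monotone. Either $w$ has a limit in $[-\infty,\infty]$, or $\overline w$ and $\underline w$ have finite limits which differ by some $\omega>0$.

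In part (ii), minimal growth gives $\underline w(t_0)\le w\le\overline w(t_0)$ in $X\setminus\{t>t_0\}$ for all large $t_0$. So $w$ is constant if it has a limit, and $w$ is bounded on $X$ otherwise. In both parts it therefore suffices to exclude the case $\omega>0$.

\smallskip\noindent\textbf{Step 2.}
Assume $\omega>0$, and put $m_j=\int_{\{j<t<j+1\}}v^p\,dm$. For large $j$, we have $m_j\approx e^{pf(j,\theta)+\beta j}$ for every $\theta$. Since $\nabla w\in C^\alpha$ and $w$ oscillates by at least $\omega/2$ on each sphere, there is $j_1$ with
\[
\int_{\{j<t<j+1\}}Ev^p\,dm\ge c\,m_j\qquad(j\ge j_1).
\]
Apply \eqref{cac1} with $k$ larger than $\sup_{t\ge j_1}w$ and a cutoff depending on $t$. This gives
\begin{equation}\label{hardy}
\sum_{j=i}^lm_j\le C(m_i+m_l)\qquad(l\ge i\ge j_1).
\end{equation}
If $\liminf m_l>0$, then $\sum_{j=j_1}^lm_j\le Cm_l$ for all large $l$. These partial sums then grow geometrically, and we get
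\begin{equation}\label{up}
m_l\ge c\,e^{c(l-i)}m_i\qquad\text{for all large }i\text{ and }l\ge i.
\end{equation}
If $\liminf m_l=0$, then \eqref{hardy} gives $\sum_{j\ge i}m_j\le Cm_i$. In the same way,
\begin{equation}\label{down}
m_l\le Ce^{-c(l-i)}m_i\qquad(l\ge i\ge j_1).
\end{equation}

\smallskip\noindent\textbf{Step 3.}
We show that \eqref{up} holds in part (ii). Fix $l>j_1$, and let $U=\{t>l+1\}$. Exhaust $X\setminus\overline U$ by smooth bounded domains $D_N$, each having $\partial U$ as a boundary component. By Lemma \ref{lem:reg}, there are solutions $0<u_N\le u$ in $D_N$, equal to $u$ on $\partial U$ and to $0$ on the rest of $\partial D_N$. A subsequence converges locally in $C^1$, up to $\partial U$, to a positive solution which is at most $u$ and equals $u$ on $\partial U$. By minimal growth, this limit is $u$.

Apply \eqref{cac1} in $D_N$, with $u_N$ as the solution and $v$ as the supersolution. Take $k>\sup_X\log(v/u)$ and a Lipschitz cutoff $\eta$ which equals $1$ outside $\{t>l\}$ and vanishes for $t\ge l+\frac12$. The compactness assumption holds because $u_N=0$ on $\partial D_N\setminus\partial U$. With $\lambda=|\nabla f|$, the right-hand side is at most $Cm_l$, since $u_N\le u\le Cv$. Letting $N\to\infty$, we obtain
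\[
c\,m_{j_1}\le\int_{\{j_1<t<j_1+1\}}Eu^p\,dm\le Cm_l.
\]
Thus $\liminf m_l>0$.

\smallskip\noindent\textbf{Step 4.}
Translate $u$ and $v$ by $t_i\to\infty$, and divide both by $v(t_i,\theta_0)$ for a fixed $\theta_0$. Along a subsequence, the solutions converge in $C^1_{\loc}(Z)$ and the potentials converge weakly-$*$. The limits solve \eqref{weak} in $Z$ with a bounded potential. After multiplying $u$ by a constant, $\min_\theta w=0$ and $\max_\theta w=\omega$ for every $t$.

If \eqref{up} holds, the limit satisfies $\int_{\{t<0\}}v^p\,dm<\infty$, and it satisfies \eqref{grow} because $\beta\le0$. If \eqref{down} holds, we are in part (i). Then $\beta=0$, and the same conclusions hold after the reflection $t\mapsto-t$. In either case Proposition \ref{prop:scp} gives $\omega=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} W.~Allegretto and Y.~X. Huang, A Picone's identity for the $p$-Laplacian and applications, \emph{Nonlinear Anal.} 32 (1998), 819--830.

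\bibitem{DS} J.~I. D\'iaz and J.~E. Sa\'a, Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires, \emph{C. R. Acad. Sci. Paris S\'er. I} 305 (1987), 521--524.

\bibitem{D} E.~DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 7 (1983), 827--850.

\bibitem{FP1} M.~Fraas and Y.~Pinchover, Positive Liouville theorems and asymptotic behavior for $p$-Laplacian type elliptic equations with a Fuchsian potential, \emph{Confluentes Math.} 3 (2011), 291--323.

\bibitem{FP2} M.~Fraas and Y.~Pinchover, Isolated singularities of positive solutions of $p$-Laplacian type equations in $\R^d$, \emph{J. Differential Equations} 254 (2013), 1097--1119.

\bibitem{GP1} R.~Kr. Giri and Y.~Pinchover, Positive Liouville theorem and asymptotic behaviour for $(p,A)$-Laplacian type elliptic equations with Fuchsian potentials in Morrey space, \emph{Anal. Math. Phys.} 10 (2020), Paper No.~67.

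\bibitem{GP2} R.~Kr. Giri and Y.~Pinchover, Positive solutions of quasilinear elliptic equations with Fuchsian potentials in Wolff class, \emph{Milan J. Math.} 91 (2023), 59--96.

\bibitem{H} T.~Hara, Boundary Harnack principle for $p$-harmonic functions on uniform domains, arXiv:2612.00618.

\bibitem{HS} T.~Hara and A.~Seesanea, Existence of minimal solutions to quasilinear elliptic equations with several sub-natural growth terms, \emph{Nonlinear Anal.} 197 (2020), 111847.

\bibitem{KV} S.~Kichenassamy and L.~V\'eron, Singular solutions of the $p$-Laplace equation, \emph{Math. Ann.} 275 (1986), 599--615.

\bibitem{LW} J.~Li and Z.~Wang, Strong comparison principles for the homogeneous fractional $p$-Laplace equation and applications, arXiv:2612.16154.

\bibitem{L} G.~M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988), 1203--1219.

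\bibitem{M} M.~Murata, Structure of positive solutions to $(-\Delta+V)u=0$ in $\R^n$, \emph{Duke Math. J.} 53 (1986), 869--943.

\bibitem{P} Y.~Pinchover, On positive Liouville theorems and asymptotic behavior of solutions of Fuchsian type elliptic operators, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 11 (1994), 313--341.

\bibitem{PTT} Y.~Pinchover, A.~Tertikas and K.~Tintarev, A Liouville-type theorem for the $p$-Laplacian with potential term, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 357--368.

\bibitem{PT} Y.~Pinchover and K.~Tintarev, Ground state alternative for $p$-Laplacian with potential term, \emph{Calc. Var. Partial Differential Equations} 28 (2007), 179--201.

\bibitem{Sch} G.~Schwarz, \emph{Hodge Decomposition: A Method for Solving Boundary Value Problems}, Lecture Notes in Math. 1607, Springer, 1995.

\bibitem{S1} J.~Serrin, Local behavior of solutions of quasi-linear equations, \emph{Acta Math.} 111 (1964), 247--302.

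\bibitem{S2} J.~Serrin, Isolated singularities of solutions of quasi-linear equations, \emph{Acta Math.} 113 (1965), 219--240.

\bibitem{T} P.~Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, \emph{J. Differential Equations} 51 (1984), 126--150.

\bibitem{W} K.-O. Widman, H\"older continuity of solutions of elliptic systems, \emph{Manuscripta Math.} 5 (1971), 299--308.

\end{thebibliography}

\end{document}
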